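\documentclass[leqno,11pt]{article}
\usepackage[includehead,includefoot,margin=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{recall}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
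\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title{Normal generation, syzygies and torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract}
Let $X$ be a smooth projective $n$-fold with a torus action of complexity one whose rational quotient is a morphism. The last condition holds whenever $X$ is not rational. For $L$ ample and $N$ nef, we prove that $K_X+mL+N$ is normally generated for $m\geq n+1$ and has property $N_p$ for $m\geq\max(n+1+p,2p+2)$. This gives Mukai's conjecture for these varieties when $p\leq n$, whereas the conjecture fails in complexity two already for $p=0$. The same theorem yields normal homogeneous ideals in elliptic multigraded algebras of complexity one.\par}

\section*{\centerline{Introduction}}
The subject of this paper is the normality of section algebras and Rees algebras that carry a grading of complexity $1$ over a projective curve.

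Combining polyhedral divisors with multiplier ideals, we obtain bounds which depend neither on the genus of the curve nor on the special fibres of the quotient map. The main result is a vanishing theorem, see Theorem \ref{main}. It controls the equations and syzygies of adjoint embeddings, see Corollary \ref{mukai}, and gives a normality criterion for homogeneous ideals, see Theorem \ref{ideals}.

Two classical cases show what one can expect. If $P$ is a lattice polytope of dimension $n\geq2$, then $eP$ is normal for every $e\geq n-1$ [BGT]. The bound depends only on the dimension, and there is a similar one for higher syzygies [HSS]. On the other hand, a line bundle on a smooth projective curve $C$ of genus $g$ is normally generated if its degree is at least $2g+1$ [Mu]. Here no fixed multiple of an ample divisor $L$ works for all curves. A uniform statement is obtained only after adding the canonical class: $K_C+3L$ is always normally generated.

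Torus actions of complexity $1$ combine these two cases. Let $\TT$ be an algebraic torus. A normal affine variety $\Spec A$ with a faithful $\TT$-action of complexity $1$ is described by a polyhedral divisor on a smooth curve $C$ [AH]. Langlois [Lan] described the integrally closed homogeneous ideals $I\subset A$ in these terms. When $C$ is affine, he showed that $\overline{I^e}$ is a normal ideal for $e\geq\dim\TT$ [Lan, Theorem 5.3]. His argument is local on $C$. It does not apply to a projective curve (the \emph{elliptic} case), which is the case of the homogeneous coordinate rings of projective $\TT$-varieties. This raises the following question. Is there a bound depending only on the dimension when $C$ is projective, once the canonical class is added?

For projective varieties the expected answer is a special case of a conjecture of Mukai. Recall that a very ample divisor has property $N_0$ if it is normally generated. It has property $N_p$, for $p\geq1$, if moreover the ideal of the embedding is generated by quadrics and has linear syzygies for the next $p-1$ steps [Gr]. The conjecture predicts that, on a smooth projective $n$-fold $X$,
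\[
K_X+(n+2+p)L+N\ \text{ has property $N_p$, for $L$ ample and $N$ nef.}
\]
Ein and Lazarsfeld [EL] proved this, with $n+1+p$, when $L$ is very ample. Bangere and Lacini [BL] treated the case where $L$ is ample and base point free and $N=0$. For arbitrary ample $L$, weaker bounds are known on projective bundles over curves, by work of Butler [Bu] and E.~Park [Pa]; see also [GP]. In complexity $1$, Altmann and Ilten [AI] proved that $K_X+(n+1)L$ is base point free. They also showed that no fixed multiple of $L$ need be base point free, so that [EL] and [BL] give no uniform bound there. Finally, Caucci and J.~Park [CP] recently disproved the conjecture in general. Their counterexample in dimension $3$ is a decomposable $\PP^1$-bundle over a surface, so it has a torus action of complexity $2$, and it violates $N_0$.

We prove the following (see Corollary \ref{mukai}).

\begin{theorem*}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with a faithful action of a torus of dimension $n-1$. Assume that the rational quotient $X\dashrightarrow C$ is a morphism, which is automatic if $X$ is not rational. Let $g$ be the genus of $C$, let $L$ be ample and let $N$ be nef. Then $K_X+mL+N$ is very ample and has property $N_p$ as soon as
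\[
m\ \geq\ p+1+\max\bigl(n,\,\min(g,p+1)\bigr).
\]
In particular, the embedding is projectively normal for $m\geq n+1$, and its ideal is generated by quadrics for $m\geq n+2$. Mukai's conjecture holds on $X$ for all $p\leq n$, and for all $p$ if $g\leq n+1$.
\end{theorem*}

The proof works for varieties that are projective over an affine one. This gives a counterpart of Langlois's theorem in the elliptic case (see Theorem \ref{ideals}).

\begin{theorem*}
Let $A$ be a normal elliptic multigraded affine domain of complexity $1$ and dimension $n\geq2$ whose units are constant. Let $X\to\Spec A$ be an equivariant projective resolution on which the quotient map is defined, and let $G$ be an effective invariant divisor on $X$. If $-G-K_X-(n+1)L$ is nef for some ample $L$, then the ideal $H^0(X,\cO_X(-G))$ of $A$ is normal.
\end{theorem*}

Two parts of Mukai's conjecture in complexity $1$ are not settled here. We do not treat rational varieties on which the quotient map has points of indeterminacy. And when $p>n$ and $g>n+1$, our bound, which is at most $2p+2$, exceeds the conjectured one.

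Following [Bu] and [Pa], we separate the syzygies into a part coming from the curve and a part relative to the quotient map $f:X\to C$. For a projective bundle, the relative part is built from a single vector bundle on $C$. In our situation $f$ has non-reduced fibres, and $f_*L$ can have summands of arbitrarily negative degree (Example \ref{negative}). We show that the relative syzygy sheaves of adjoint divisors are nevertheless positive. For this we apply Nadel's vanishing theorem on a fibre power of $X$, using fractional divisors given by the polyhedral divisor.

Relating syzygies to unions of diagonals goes back to Green [Gr]. Vanishing theorems were applied to the diagonal in [BEL], and such unions were realized as multiplier ideals on abelian varieties in [LPP]. The obvious realization would require $m$ to be of size $np$. To reach $n+p$ we use a product of minors of the kind that occurs in the theory of Frobenius splittings, see [Kn].

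The paper is organized as follows. Section 1 collects what we need from convex geometry. In Section 2 we construct the multiplier ideal. Section 3 is devoted to the relative syzygy sheaves, and Section 4 to the main theorem. The last section gives the application to homogeneous ideals.

We work over an algebraically closed field $\kk$ of characteristic zero, and varieties are integral. We do not distinguish between a Cartier divisor and its line bundle.

\section{$\TT$-varieties over a curve and convex geometry}

We first fix the class of varieties, and then describe their ample divisors.

\begin{recall}\label{setting}
Let $n\geq2$, and let $\TT$ be a torus of dimension $n-1$ with character lattice $M$. Let $X$ be a smooth $n$-fold with a faithful $\TT$-action. Denote by $C$ the smooth projective curve with function field $\kk(X)^{\TT}$, and by $g$ its genus. We say that $X$ is \emph{contraction-free} if the following conditions hold.
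\begin{enumerate}
\item[(i)] The $M$-graded algebra $A=\kk[X]$ is finitely generated, $A_0=\kk$, the units of $A$ are constant, and $X\to\Spec A$ is projective.
\item[(ii)] The rational quotient $f:X\dashrightarrow C$ is a morphism.
\end{enumerate}
If $X$ is projective then (i) holds with $A=\kk$. Since $X$ is birational to $C\times\TT$, it is rational exactly when $g=0$. If $g\geq1$ then (ii) holds, because $X$ is smooth.

From now on $X$ is contraction-free. The map $f$ is flat, and it is surjective since $A_0=\kk$. The weight cone $\omega_0$ of $A$ contains no line, because homogeneous elements of opposite weights are units. We write $X_U=f^{-1}(U)$, and $F$ for the numerical class of a fibre. Nefness and numerical equivalence are tested on complete curves. Every line bundle on $X$ admits a $\TT$-linearization, and we fix one.
\end{recall}

\begin{recall}\label{poly}
Let $L$ be an ample divisor on $X$, and put $\cR=\bigoplus_{k\geq0}f_*\cO_X(kL)$, so that $X=\Proj_C\cR$. Choose rational functions $\chi^u$ of weight $u\in M$ with $\chi^u\chi^{u'}=\chi^{u+u'}$, and a rational section $t\neq0$ of $L$ of weight $0$. For $U\subset C$ affine, $\cR(U)$ is a normal affine $(M\times\ZZ)$-graded domain of complexity $1$ with degree zero part $\kk[U]$. By [AH], see also [Lan, Theorem 1.7], there are a polyhedral cone $\omega$ and a unique polyhedral divisor $\fD$ on $C$ such that
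\[
\cR=\bigoplus_{(u,k)\in\omega\cap(M\times\ZZ)}\cO_C(\lfloor\fD(u,k)\rfloor)\,\chi^ut^k .
\]
Thus $\fD$ is a homogeneous, superadditive, piecewise linear map from $\omega$ to the $\QQ$-divisors supported on a fixed finite subset of $C$. We put
\[
P=\{u\in M_\QQ\mid (u,1)\in\omega\},\qquad \Psi(u)=\fD(u,1)=\sum_{z\in C}\psi_z(u)\cdot z,\qquad s_u=\chi^ut .
\]
For $X$ projective, $(P,\Psi)$ is the divisorial polytope of [IS]. Since $f_*\cO_X$ is finite over $A\otimes\cO_C$, the recession cone of $P$ is $\omega_0$. We fix a point $o\in C$, and we let $C^\circ$ be the complement of $o$ and of the support of $\fD$.
\end{recall}

The next lemma rests on the toroidal structure of $X$, compare [KKMS] and [LS]. On a variety that is not complete, \emph{very ample} means that finitely many sections define a locally closed immersion in a projective space.

\begin{lemma}\label{convex}
The following assertions hold.
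\begin{enumerate}
\item[\rm(i)] Every point of $C$ has an affine neighbourhood $U$ such that $L$ is very ample on $X_U$.
\item[\rm(ii)] We have $X_{C^\circ}=C^\circ\times Z$, where $Z$ is the toric variety of $P$. It is smooth, and there is a finite set $S\subset P\cap M$ such that the $s_u$, $u\in S$, define an immersion of $Z$.
\item[\rm(iii)] For all $u\in P$ we have $\deg\Psi(u)\geq1$.
\item[\rm(iv)] For all $u\in P\cap M$ we have $\dv(s_u)\geq f^*\Psi(u)$.
\item[\rm(v)] The class $L-F$ is nef, and $\alpha(L-F)+\beta F$ is ample for all rational $\alpha,\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in C$. Choose an affine neighbourhood $U$ containing no other point of the support of $\fD$, and an \'etale map $\tau:U\to\Af^1$ with $\dv(\tau)=z$. By \ref{poly}, $X_U=U\times_{\Af^1}Y_z$, where $Y_z$ is the toric variety of the polyhedron
\[
P_z=\{(u,j)\in P\times\QQ\mid j\geq-\psi_z(u)\}.
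\]
The lattice point $(u,j)$ corresponds to the section $\tau^js_u$. The polyhedron $P_z$ contains no line, so $Y_z$ is covered by the charts of its vertices. The corresponding fixed points lie over $\tau=0$, hence in the image of the \'etale map $X_U\to Y_z$. Therefore the cone of $P_z$ at each vertex $v$ is generated by a lattice basis $e_1,\dots,e_n$. On that chart $\cO(k)$ is generated by the monomial $\lceil kv\rceil$, the rounding being taken in this basis. On $X_U$ we have $\cO(1)^{\otimes k}=\cO(k)$, so $v$ is a lattice point. Then the points $v+e_i$ lie in $P_z$, and the vertices together with these points define an immersion of $Y_z$. Adding the products of these sections with generators of $\kk[U]$ gives (i). For $z\in C^\circ$ we have $P_z=P\times\QQ_{\geq0}$, and we get (ii).

Let $v$ be a vertex of $P$. For each $z$, the point $(v,-\psi_z(v))$ is a vertex of $P_z$, so $\Psi(v)$ is an integral divisor. The ray through $(v,1)$ is a face of $\omega$, hence $\bigoplus_k\cO_C(k\Psi(v))$ is a quotient of $\cR$. It defines a section of $f$ on which $L$ restricts to $\cO_C(\Psi(v))$. Thus $\deg\Psi(v)\geq1$. If $u$ is a weight of $A$, then $\lfloor\fD(u,0)\rfloor$ has a nonzero section, so $\deg\fD(u,0)\geq0$. Now (iii) follows from superadditivity.

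Let $r\geq1$ be such that $r\Psi(u)$ is integral. If $\varphi$ is a local equation of $-r\Psi(u)$, then $\varphi s_u^r$ is a regular section of $rL$. This gives (iv).

Consider the effective $\QQ$-divisors $D_u=\dv(s_u)-f^*\Psi(u)$. On $X_U$ the sections $\tau^js_u$ with $(u,j)\in P_z$ generate $L$, and $\dv(\tau^js_u)\geq D_u$. So the $D_u$ have no common point. Given a complete curve $\Gamma$, choose $D_u$ not containing it. By (iii) we have $(L-F)\cdot\Gamma\geq D_u\cdot\Gamma\geq0$. Finally, $\alpha(L-F)+\beta F$ is the sum of $\min(\alpha,\beta)L$ and a nef class.
\end{proof}

Assertion (iii) is lost when $\Psi$ is rounded down.

\begin{example}\label{negative}
Let $C=\PP^1$ and $P=[0,7]$. Let $\phi$ be the convex piecewise affine function whose graph has vertices $(0,0)$, $(1,0)$, $(4,1)$, $(6,2)$, $(7,3)$. For $k\geq1$ and distinct points $z_1,\dots,z_{7k}\in\kk^\star$, put
\[
\Psi(u)=(1+3ku)\cdot\infty+\min(u,2)\cdot0-\phi(u)\cdot(z_1+\dots+z_{7k}).
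\]
All the polyhedra $P_z$ are smooth, $\deg\Psi(0)=1$ and $\deg\Psi(7)=3$. By [IS], we obtain a smooth projective contraction-free surface with an ample divisor $L$. The summand of weight $2$ of $f_*L$ is $\cO_{\PP^1}(3-k)$. For $k\geq4$, the fixed point given by the vertex of $\psi_0$ at $u=2$ is a base point of $L$.
\end{example}

\section{Unions of diagonals and multiplier ideals}

In this section no torus action is involved.

\begin{recall}\label{nadel}
We refer to [Laz, Chapter 9] for the multiplier ideals $\cJ(\mathfrak c_1^{t_1}\mathfrak c_2^{t_2})$. They increase with the ideals $\mathfrak c_i$, depend only on their integral closures, and commute with smooth pull-back. We use Nadel's theorem in the following form, which is a consequence of the relative Kawamata--Viehweg theorem [KMM, \S1-2]; see [Laz, \S9.4].

Let $W$ be a smooth variety, projective over an affine variety. Let $\mathfrak c_1,\mathfrak c_2$ be nonzero ideal sheaves, and let $H_1,H_2$ be divisors such that $\mathfrak c_i\otimes\cO_W(H_i)$ is globally generated. Let $t_1,t_2\geq0$ be rational, and let $D$ be a divisor such that $D-t_1H_1-t_2H_2$ is nef and big over the affine base. Then
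\[
H^i\bigl(W,\cO_W(K_W+D)\otimes\cJ(\mathfrak c_1^{t_1}\mathfrak c_2^{t_2})\bigr)=0\qquad\text{for } i>0.
\]
\end{recall}

\begin{notation}
Let $e,b\geq1$, and let $(x_{ij})$ be an $e\times b$ matrix of indeterminates. For $1-e\leq k\leq b-1$ put
\[
I_k=\{i\mid 1\leq i\leq e,\ 1\leq i+k\leq b\},\qquad J_k=I_k+k,\qquad
\delta=\prod_{k=1-e}^{b-1}\det(x_{ij})_{i\in I_k,\,j\in J_k}.
\]
There are $e+b-1$ factors, and each $x_{ij}$ lies on the main diagonal of exactly one of them. In particular, $\delta$ is homogeneous of degree $e$ in each column.
\end{notation}

\begin{lemma}\label{minors}
Let $\mathfrak m\subset\kk[x_{ij}]$ be the product of the $b$ ideals $(x_{1j},\dots,x_{ej})$. For every rational $0<\varepsilon<1$ we have $\cJ(\delta^{1-\varepsilon}\,\mathfrak m^{\varepsilon e})=\mathfrak m$.
\end{lemma}

\begin{proof}
Give $x_{ij}$ the weight $1+(i-j)^2$. By the rearrangement inequality, the main diagonal is the unique term of least weight in each minor. So the part of least weight of $\delta$ is $\prod x_{ij}$, and rescaling the variables degenerates $\delta$ to this monomial. By semicontinuity [Laz, \S9.5.D], the log canonical threshold of $\delta$ at the origin is $1$. Since $\delta$ is homogeneous, $\cJ(\delta^{1-\varepsilon})$ is trivial on all of $\Af^{eb}$.

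Let $\mu$ be the product of the blow-ups of the origin in the $b$ factors of $(\Af^e)^b$, and let $E$ be the divisor defined by $\mathfrak m$ on it. The relative canonical divisor is $(e-1)E$. Moreover $\mu^*\dv(\delta)=eE+D'$, where $D'$ is the pull-back of a divisor $D''$ under the smooth projection to $(\PP^{e-1})^b$. The map $(\Af^e-\{0\})^b\to(\PP^{e-1})^b$ is smooth and surjective, so $\cJ((1-\varepsilon)D'')$ is trivial. Hence $\cJ((1-\varepsilon)D')$ is trivial too. The transformation rule [Laz, Theorem 9.2.33] gives
\[
\cJ(\delta^{1-\varepsilon}\mathfrak m^{\varepsilon e})
=\mu_*\bigl(\cO((e-1)E)\otimes\cJ(eE+(1-\varepsilon)D')\bigr)=\mu_*\cO(-E)=\mathfrak m .\qedhere
\]
\end{proof}

\begin{notation}\label{sigma}
Let $Y$ be a smooth variety of dimension $e$, let $H$ be a divisor, and let $V\subset H^0(Y,H)$ be a finite-dimensional space defining an immersion of $Y$. Denote by $(y_0,\dots,y_b)$ a point of $Y^{b+1}$, and by $H_0,\dots,H_b$ the pull-backs of $H$. Let $\cI_j$ be the ideal of the diagonal $\{y_0=y_j\}$. These diagonals meet transversally, so
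\[
\cI:=\cI_1\cdots\cI_b=\cI_1\cap\dots\cap\cI_b .
\]
The ideal $\cI$ is the base ideal of the sections
\begin{equation}\label{two}
\prod_{j=1}^b\bigl(v_j(y_0)v'_j(y_j)-v'_j(y_0)v_j(y_j)\bigr),\qquad v_j,v'_j\in V,
\end{equation}
of $bH_0+H_1+\dots+H_b$. We let $\fa$ be the base ideal of the sections
\begin{equation}\label{big}
\prod_{k=1-e}^{b-1}\det\bigl(v_i(y_j)\bigr)_{i\in\{0\}\cup I_k,\ j\in\{0\}\cup J_k},\qquad v_0,\dots,v_e\in V,
\end{equation}
of $(e+b-1)H_0+e(H_1+\dots+H_b)$.
\end{notation}

One has $\cJ(\cI^e)=\cI$, but this uses $eb$ copies of $H_0$. The next result uses only $e+b-1+O(\varepsilon)$ copies.

\begin{theorem}\label{diag}
For every rational $0<\varepsilon<1$ we have $\cJ(\fa^{1-\varepsilon}\,\cI^{\varepsilon e})=\cI$.
\end{theorem}

\begin{proof}
Exactly $e$ of the determinants in \eqref{big} involve a given $y_j$ with $j\geq1$, and each of them vanishes when $y_j=y_0$. So $\fa^{1-\varepsilon}\cI^{\varepsilon e}$ has order at least $e$ along $\{y_0=y_j\}$, which has codimension $e$. The multiplier ideal is therefore contained in each $\cI_j$, hence in $\cI$.

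We check the other inclusion near a given point $(y_0,\dots,y_b)$. Choose $v_0,\dots,v_e\in V$ general. Then $v_0$ does not vanish at any $y_j$. The map $\zeta=(v_1/v_0,\dots,v_e/v_0)$ is \'etale at each $y_j$, and it separates those $y_j$ which are distinct. So $\zeta(y_0)$ and the functions $x_{ij}=\zeta_i(y_j)-\zeta_i(y_0)$ define an \'etale map from a neighbourhood of the point to $\Af^e\times\Af^{eb}$. Near the point, $\cI$ is the inverse image of $\mathfrak m$. Trivialize $H$ by $v_0$, and subtract the column of index $0$ from the others in each determinant. The section \eqref{big} becomes $\delta(x_{ij})$, which therefore lies in $\fa$. We conclude by Lemma \ref{minors}.
\end{proof}

For projective $Y$, the following consequence is due to Ein and Lazarsfeld [EL], who proved it with vanishing theorems for vector bundles. We need it over an affine base.

\begin{corollary}\label{EL}
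Let $Y$ be smooth of dimension $e$ and projective over an affine variety, and let $H$ be very ample. Let $b\geq1$ and $m\geq e+b$. Let $B$ and $B'$ be divisors such that $B-K_Y-mH$ and $B'-K_Y-mH$ are nef and $B$ is globally generated. Denote by $\cM$ the kernel of $H^0(Y,B)\otimes_\kk\cO_Y\to B$. Then $H^1(Y,\cM^{\otimes b}\otimes B')=0$.
\end{corollary}

\begin{proof}
For small $\varepsilon$ we have $m>(1-\varepsilon)(e+b-1)+\varepsilon eb$, and also $m>e$. By \ref{nadel} and Theorem \ref{diag}, the sheaf $\cI\otimes(B'\boxtimes B^{\boxtimes b})$ on $Y^{b+1}$ has no $H^1$. Its direct image on the factor of index $0$ is the intersection of the kernels of the $b$ evaluation maps
\[
H^0(Y,B)^{\otimes b}\otimes B'\longrightarrow H^0(Y,B)^{\otimes(b-1)}\otimes B\otimes B' .
\]
Since $\cM$ is locally a direct summand of $H^0(Y,B)\otimes\cO_Y$, this intersection is $\cM^{\otimes b}\otimes B'$. The Leray spectral sequence gives the result.
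\end{proof}

\section{Relative syzygies of adjoint divisors}

We return to the contraction-free variety $X$ and the ample divisor $L$. We fix an integer $m\geq n$ and put
\[
d=2g-2+m .
\]
A divisor $B$ is called \emph{adjoint} if $B-K_X-mL$ is nef.

\begin{lemma}\label{summands}
Let $B$ be adjoint, and let $\cE=f_*B=\bigoplus_{u\in M}\cE_u$ be the weight decomposition.
\begin{enumerate}
\item[\rm(i)] Each nonzero $\cE_u$ is a line bundle of degree at least $d$. The weights of $\cE$ lie in finitely many translates of $\omega_0$.
\item[\rm(ii)] The map $f^*\cE\to B$ is surjective, and $B$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\cE$ is torsion-free and finite over $A\otimes\cO_C$, and the ratio of two sections of the same weight lies in $\kk(C)$. This gives (i), except for the degree. Let $\Lambda$ be a divisor on $C$ with $\deg\Lambda\geq1-m$. By Lemma \ref{convex}(v), the divisor $B+f^*\Lambda-K_X$ is ample. Hence $H^1(C,\cE_u\otimes\Lambda)=0$. If $\deg\cE_u<d$ we could take $\Lambda=K_C-\cE_u$, contradicting $H^1(C,K_C)\neq0$.

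The projective morphism $X\to\Spec A\times C$ has fibres of dimension at most $n-1$, and $L$ is very ample relative to it by Lemma \ref{convex}(i). Since $m\geq n$, relative Kodaira vanishing shows that $B$ is relatively $0$-regular with respect to $L$. So it is relatively globally generated [Laz, \S1.8], and $f^*\cE\to B$ is surjective. Finally $d\geq2g$, so $\cE$ is globally generated.
\end{proof}

\begin{notation}\label{Z}
Let $B$ and $B'$ be adjoint, with direct images $\cE$ and $\cE'$. For $b\geq0$ put
\[
\cM_f=\ker(f^*\cE\to B),\qquad \cZ_b=f_*(\cM_f^{\otimes b}\otimes B').
\]
Thus $\cZ_0=\cE'$. For $b\geq1$, the sheaf $\cZ_b$ is the intersection of the kernels of the $b$ multiplication maps
\[
\cE'\otimes\cE^{\otimes b}\longrightarrow f_*(B'+B)\otimes\cE^{\otimes(b-1)} .
\]
In particular $(\cE'\otimes\cE^{\otimes b})/\cZ_b$ is torsion-free. When $X$ is not complete these sheaves may have infinite rank. However, $\omega_0$ contains no line, so each weight component of $\cZ_b$ is a vector bundle.
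\end{notation}

\begin{lemma}\label{R1}
If $m\geq n+b$, then $R^1f_*(\cM_f^{\otimes b}\otimes B')=0$.
\end{lemma}

\begin{proof}
For $b=0$ this is Kodaira vanishing. Let $b\geq1$, and let $U$ be as in Lemma \ref{convex}(i). The variety $X_U$ is projective over $\Spec A\times U$. The $\kk[U]$-module $\cE(U)=H^0(X_U,B)$ is projective, so the surjection $\cE(U)\otimes_\kk\cO_U\to\cE|_U$ splits. Hence on $X_U$ the sheaf $\cM_f$ is a direct summand of the kernel of $H^0(X_U,B)\otimes_\kk\cO_{X_U}\to B$. Apply Corollary \ref{EL} with $Y=X_U$ and $H=L$.
\end{proof}

The following theorem is the main step of the paper. The use of fibre powers and of their canonical sheaves is borrowed from Viehweg [Vi].

\begin{theorem}\label{positive}
Let $b\geq1$ and $m\geq n-1+b$. Then $H^1(C,\cZ_b\otimes\Lambda)=0$ for every divisor $\Lambda$ on $C$ with $\deg\Lambda\geq1-m-bd$.
\end{theorem}

\begin{proof}
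We construct a subsheaf of $\cZ_b\otimes\Lambda$ which has no $H^1$ and which coincides with $\cZ_b\otimes\Lambda$ over $C^\circ$.

\emph{The fibre power.} Let $X'\subset X^{b+1}$ be the fibre product of $b+1$ copies of $X$ over $C$, indexed by $0,\dots,b$. It is a local complete intersection, flat over $C$, and over $C^\circ$ it equals $C^\circ\times Z^{b+1}$. So $X'$ is an integral Gorenstein scheme. By adjunction, its dualizing sheaf is the restriction of $\cO(K_{X^{b+1}})$ twisted by the pull-back of $-bK_C$. Let $\nu:W\to X'$ be a projective resolution which is an isomorphism over $C^\circ$, and let $h:W\to C$ be the projection. Note that $W$ is projective over $(\Spec A)^{b+1}$.

We write $L_j$ for the pull-back to $W$ of $L$ from the factor of index $j$. We again write $F$ for the class of a fibre of $h$, and we put $L'_j=L_j-F$. Let $D$ be the sum of $h^*(\Lambda+bK_C)$, of the pull-back of $B'-K_X$ from the factor of index $0$, and of the pull-backs of $B-K_X$ from the other factors. Then
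\begin{equation}\label{classD}
D\equiv m(L'_0+\dots+L'_b)+\theta F+N',\qquad\text{where }\ \theta=\deg\Lambda+m+bd\geq1
\end{equation}
and $N'$ is nef. The trace map embeds $\nu_*\cO_W(K_W)$ in the dualizing sheaf of $X'$. By flat base change and the projection formula, we obtain an inclusion
\begin{equation}\label{incl}
h_*\cO_W(K_W+D)\subset\cE'\otimes\cE^{\otimes b}\otimes\Lambda,
\end{equation}
which is an equality over $C^\circ$.

\emph{Extension of the ideals.} Apply \ref{sigma} to $Y=Z$, with $e=n-1$, and to the space $V$ with basis $(s_u)_{u\in S}$ given by Lemma \ref{convex}(ii). We regard $\fa$ and $\cI$ as ideals on $C^\circ\times Z^{b+1}\subset W$.

View the expressions \eqref{big} as elements of $\mathrm{Sym}^{e+b-1}V\otimes(\mathrm{Sym}^eV)^{\otimes b}$. Their span is stable under $\mathrm{GL}(V)$. So it has a basis of weight vectors for the torus which is diagonal in the basis $(s_u)$. Let $\sigma$ be one of these vectors, and let $(\gamma_u)\in\mathbb N^S$ be its weight. Each monomial of $\sigma$ contains exactly $\gamma_u$ factors of the form $s_u(y_j)$, with $j$ arbitrary, and $\sum\gamma_u=c:=e+b-1+be$. Now $\sigma$ defines a rational section of
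\[
H=(e+b-1)L_0+e(L_1+\dots+L_b)
\]
on $W$; we discard $\sigma$ if this section is zero. All the projections $W\to X$ induce the same map $h$ to $C$. So Lemma \ref{convex}(iii) and (iv) give, first for each monomial and then for their sum,
\[
\dv(\sigma)\geq h^*\Psi_\sigma,\qquad\text{where }\ \Psi_\sigma=\sum_{u\in S}\gamma_u\Psi(u)\ \text{ has degree at least }c .
\]
Let $r\geq1$ be an integer such that $r\Psi(u)$ is integral for all $u\in S$. The divisor $r\Psi_\sigma+(2g-rc)\cdot o$ has degree at least $2g$, so it is base point free. If $\varphi\in\kk(C)$ is one of its sections, then $\varphi\sigma^r$ is a regular section of
\[
rH-(rc-2g)h^*o\ \equiv\ r\bigl((e+b-1)L'_0+e(L'_1+\dots+L'_b)\bigr)+2gF .
\]
Let $\fa'\subset\cO_W$ be the base ideal of all the sections $\varphi\sigma^r$. Over $C^\circ$ it is generated by the $\sigma^r$, so there it has the same integral closure as $\fa^r$.

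The same construction, applied to the expressions \eqref{two}, gives an ideal $\cI'\subset\cO_W$. It is the base ideal of a linear system in the class
\[
r(bL'_0+L'_1+\dots+L'_b)+2gF,
\]
and over $C^\circ$ it has the same integral closure as $\cI^r$.

\emph{Vanishing.} Put $\cJ=\cJ\bigl((\fa')^{(1-\varepsilon)/r}(\cI')^{\varepsilon e/r}\bigr)$. By Theorem \ref{diag} we have $\cJ=\cI$ over $C^\circ$. By \eqref{classD}, the class to be tested in \ref{nadel} is
\[
\bigl(m-(1-\varepsilon)(e+b-1)-\varepsilon eb\bigr)L'_0+(m-e)\sum_{j=1}^bL'_j
+\Bigl(\theta-\frac{2g(1-\varepsilon+\varepsilon e)}{r}\Bigr)F+N' .
\]
Since $m\geq e+b$, the three coefficients are positive for $\varepsilon$ small and $r$ large. Distribute the multiple of $F$ equally among the $b+1$ factors. By Lemma \ref{convex}(v), the class is the sum of $N'$ and the pull-back of an ample class on $X'$. It is therefore nef and big. By \ref{nadel} and the Leray spectral sequence, the sheaf
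\[
\mathcal G=h_*\bigl(\cO_W(K_W+D)\otimes\cJ\bigr)
\]
satisfies $H^1(C,\mathcal G)=0$.

Embed $\mathcal G$ in $\cE'\otimes\cE^{\otimes b}\otimes\Lambda$ by \eqref{incl}. The multiplication maps of \ref{Z} are the restrictions to the diagonals $\{y_0=y_j\}$, so $\mathcal G=\cZ_b\otimes\Lambda$ over $C^\circ$. Since the quotient by $\cZ_b\otimes\Lambda$ is torsion-free, we have $\mathcal G\subset\cZ_b\otimes\Lambda$ on all of $C$. The cokernel of this inclusion has finite support. Hence $H^1(C,\mathcal G)$ maps onto $H^1(C,\cZ_b\otimes\Lambda)$.
\end{proof}

\begin{corollary}\label{quotient}
Let $b\geq0$ and $m\geq n+b$. Then $\cZ_b$ is a quotient of a direct sum of line bundles of degree at least $d$.
\end{corollary}

\begin{proof}
For $b=0$ this is Lemma \ref{summands}. Let $b\geq1$, and let $\Lambda$ have degree $2-m-bd$. By Theorem \ref{positive}, we have $H^1(C,\cZ_b\otimes\Lambda(-z))=0$ for all $z\in C$. So each weight component of $\cZ_b\otimes\Lambda$ is globally generated. It remains to note that $-\deg\Lambda=bd+m-2\geq d$.
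\end{proof}

\section{Syzygies of $\TT$-varieties of complexity one}

We now combine the relative syzygies with those coming from the curve.

\begin{recall}\label{butler}
Let $\Lambda$ be a line bundle of degree $\lambda\geq2g+1$ on $C$, and let $\cM_\Lambda$ be the kernel of $H^0(C,\Lambda)\otimes\cO_C\to\Lambda$. Then $\cM_\Lambda$ is semistable [Bu, Theorem 1.2]. Its slope $-\lambda/(\lambda-g)$ is a nondecreasing function of $\lambda$. In characteristic zero, tensor products of semistable bundles are semistable. By Serre duality, a semistable bundle of slope greater than $2g-2$ has no $H^1$.
\end{recall}

\begin{theorem}\label{main}
Let $X$ be a contraction-free $\TT$-variety of dimension $n$ over a curve of genus $g$, as in \ref{setting}, and let $L$ be ample. Let $q\geq1$ and
\[
m\geq q+\max\bigl(n,\min(g,q)\bigr).
\]
Let $B=K_X+mL+N$ and $B'=K_X+mL+N'$, with $N$ and $N'$ nef. Then $B$ is globally generated, and the kernel $\cM_B$ of $H^0(X,B)\otimes_\kk\cO_X\to B$ satisfies
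\[
H^1(X,\cM_B^{\otimes q}\otimes B')=0 .
\]
In particular, for $m\geq n+1$ the multiplication $H^0(X,B)\otimes H^0(X,B')\to H^0(X,B+B')$ is surjective.
\end{theorem}

\begin{proof}
Global generation is part of Lemma \ref{summands}. We have $m\geq q+2\geq3$, so $d\geq2g+1$. We first check that
\begin{equation}\label{slope}
d-\frac{qd}{d-g}>2g-2,\qquad\text{that is,}\qquad (m-q)(g+m-2)>qg .
\end{equation}
This is clear if $g=0$. If $1\leq g\leq q$, then $m-q\geq g$ and $g+m-2>q$. If $g\geq q$, then $m-q\geq q$ and $g+m-2>g$.

Put $\cM_\cE=\bigoplus_u\cM_{\cE_u}$. Since $H^0(X,B)=H^0(C,\cE)$, there is a locally split exact sequence
\[
0\longrightarrow f^*\cM_\cE\longrightarrow\cM_B\longrightarrow\cM_f\longrightarrow0 .
\]
So $\cM_B^{\otimes q}\otimes B'$ has a finite filtration whose quotients are of the form $f^*\cM_\cE^{\otimes a}\otimes\cM_f^{\otimes b}\otimes B'$, with $a+b=q$. We have $m\geq n+b$. Cohomology commutes with direct sums, so Lemma \ref{R1} and the projection formula give
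\[
H^1\bigl(X,f^*\cM_\cE^{\otimes a}\otimes\cM_f^{\otimes b}\otimes B'\bigr)=H^1\bigl(C,\cM_\cE^{\otimes a}\otimes\cZ_b\bigr).
\]
By Corollary \ref{quotient}, the sheaf on the right is a quotient of a direct sum of bundles
\[
\cM_{\cE_{u_1}}\otimes\dots\otimes\cM_{\cE_{u_a}}\otimes\Lambda,\qquad\deg\Lambda\geq d .
\]
By \ref{butler} and Lemma \ref{summands}, such a bundle is semistable of slope at least $d-qd/(d-g)$. It has no $H^1$, by \eqref{slope}. Since $H^1$ is right exact on a curve, the vanishing follows. The last assertion is the case $q=1$.
\end{proof}

\begin{corollary}\label{mukai}
Assume that $X$ is projective and contraction-free. Let $L$ be ample, $N$ nef and $p\geq0$. If $m\geq p+1+\max(n,\min(g,p+1))$, then $B=K_X+mL+N$ is very ample and has property $N_p$. This applies to every $m\geq n+2+p$, provided that $p\leq n$ or $g\leq n+1$.
\end{corollary}

\begin{proof}
By Lemma \ref{summands} applied with $m-1$, the divisor $B-L$ is globally generated, so $B$ is ample. For $k\geq1$ we may therefore take $B'=kB$ in Theorem \ref{main}. Exterior powers are direct summands of tensor powers, so
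\[
H^1\bigl(X,\textstyle\bigwedge^{j+1}\cM_B\otimes\cO_X(kB)\bigr)=0\qquad\text{for }0\leq j\leq p\text{ and }k\geq1 .
\]
The case $j=0$ shows that the section ring of $B$ is generated in degree $1$, so $B$ is very ample. In general, the group above contains the Koszul cohomology group $K_{j,k+1}(X,B)$, see [EL, \S1]. The vanishing of these groups is property $N_p$.
\end{proof}

\begin{example}
Let $X=C\times\PP^{n-1}$ and $L=\Lambda\boxtimes\cO(1)$, with $\deg\Lambda=1$. Then $K_X+nL$ is not ample, so the bound $n+1$ for $p=0$ is optimal in every dimension and genus. If $\Lambda$ is general, then $kL$ has no section for $0<k<g$. Thus $L$ can be arbitrarily far from the hypotheses of [EL] and [BL].

Suppose now that $g=1$ and $m\geq n+1$. The coordinate ring of an elliptic normal curve of degree $m$ is an algebra retract of the section ring of $K_X+mL$. Since this curve does not have property $N_{m-2}$, neither does $K_X+mL$. So for $n=2$ the bound $m\geq p+3$ of the corollary is optimal for every $p$.
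\end{example}

\section{Normal homogeneous ideals in the elliptic case}

In this section $A$ is a normal affine domain of dimension $n\geq2$ with a faithful $M$-grading of complexity $1$. We assume that $A$ is elliptic, that is, $A_0=\kk$, and that its units are constant. An ideal is \emph{normal} if all its powers are integrally closed.

\begin{notation}
Let $X\to\Spec A$ be an equivariant projective resolution on which the rational quotient to $C$ is a morphism. One obtains such an $X$ by resolving the graph of the quotient map. Then $\kk[X]=A$, and $X$ is contraction-free. For an effective invariant divisor $G$ on $X$, put
\[
I_G=H^0(X,\cO_X(-G))\subset A .
\]
This is a homogeneous ideal. It is integrally closed, being an intersection of valuation ideals. Every nonzero integrally closed homogeneous ideal has this form for a suitable $X$.
\end{notation}

\begin{theorem}\label{ideals}
Let $L$ be an ample divisor on $X$. Let $G$ and $G'$ be effective invariant divisors such that $-G-K_X-(n+1)L$ and $-G'-K_X-(n+1)L$ are nef. Then
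\[
I_G\,I_{G'}=I_{G+G'} .
\]
Moreover $I_G^k=I_{kG}$ for all $k\geq1$. In particular, the ideal $I_G$ and its Rees algebra are normal.
\end{theorem}

\begin{proof}
The first equality is the last assertion of Theorem \ref{main}, for $B=-G$ and $B'=-G'$. The divisor $-G$ is globally generated, hence nef. So $G'=kG$ satisfies the hypothesis for all $k\geq1$, and the second equality follows by induction.
\end{proof}

In dimension $2$ the hypothesis can be read from the resolution graph. This complements [Lan, Theorem 5.3], by which all integrally closed homogeneous ideals of a non-elliptic $\kk^\star$-surface are normal. For multiplication theorems on general surface singularities, with bounds given by multiples of the canonical class, see [Lau].

\begin{corollary}
Assume that $n=2$. Let $G$ be an effective invariant divisor such that
\[
-G\cdot E\geq K_X\cdot E+3
\]
for every exceptional curve $E$ of $X\to\Spec A$. Then $I_G$ is normal. The product of two ideals of this form on $X$ is integrally closed.
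\end{corollary}

\begin{proof}
It suffices to find a divisor $L$ of degree $1$ on every exceptional curve. Such a divisor is ample, and Theorem \ref{ideals} then applies.

Choose any ample divisor on $X$. Its polyhedron $P$ is a half-line, whose vertex gives a section $C_0$ of $f$. By the local description in the proof of Lemma \ref{convex}, each fibre of $f$ is a chain $E_1,\dots,E_{s+1}$, where $E_1,\dots,E_s$ are complete, $E_{s+1}$ is an affine line, and only $E_1$ meets $C_0$. The exceptional curves are $C_0$ and the complete components of the fibres. In each fibre, for $1\leq i\leq s$, we have
\[
E_{i+1}\cdot E_i=1,\qquad E_{i+1}\cdot E_j=0\ \text{ for } j<i,\qquad E_{i+1}\cdot C_0=0 .
\]
Moreover $F\cdot C_0=1$ and $F\cdot E_i=0$. The intersection matrix of the divisors $F$ and $E_{i+1}$ with the exceptional curves is thus unitriangular. An integral combination of these divisors gives $L$.
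\end{proof}

\end{document}
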